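\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The Ramanujan criterion for bigraphs]{An elementary proof of the Ramanujan criterion for bigraphs associated with $SU(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the unramified quasisplit $SU(3)$ over a $p$-adic field. Ballantine and Ciubotaru proved that the quotient of its Bruhat--Tits tree by a torsion free co-compact lattice $\Gamma$ is a Ramanujan bigraph exactly when the nontrivial Iwahori-spherical constituents of $L^2(G/\Gamma)$ are tempered. We deduce this theorem directly from the definition of temperedness, by three short computations on the tree. The proof needs no zeta function, no classification of Hecke algebra modules, and neither Casselman's criterion nor the $L^{2+\varepsilon}$ criterion for temperedness.
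\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the link between Ramanujan bigraphs and tempered representations. Roughly speaking, a finite biregular bipartite graph is Ramanujan when its nontrivial eigenvalues obey the same bounds as the spectrum of its covering tree; the precise condition, due to Hashimoto \cite{H}, is Definition \ref{d:ram}. As for the regular graphs of \cite{LPS}, infinite families are obtained by turning this condition into a statement about a $p$-adic group, which can then be settled with automorphic forms.

Let $G$ be the quasisplit group $SU(3)$ attached to the unramified quadratic extension of a nonarchimedean local field with residue field of order $q$. Let $\tilde X$ be its Bruhat--Tits tree, and let $I$ be an Iwahori subgroup, \emph{i.e.}, the stabilizer of an edge. We give a new proof of the main theorem of Ballantine and Ciubotaru.

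\begin{theorem}[{\cite[Theorem 1.1]{BC}}]\label{t:main}
Let $\Gamma$ be a discrete co-compact subgroup of $G$ acting freely on $\tilde X$. The following are equivalent.
\begin{enumerate}
\item $X=\Gamma\backslash\tilde X$ is a Ramanujan bigraph.
\item All nontrivial irreducible subrepresentations of $L^2(G/\Gamma)$ that have a nonzero $I$-fixed vector are tempered.
\end{enumerate}
\end{theorem}

The proof in \cite{BC} has three stages. The irreducible modules of the Iwahori--Hecke algebra are classified; they are matched with the eigenvalues of $X$ through Hashimoto's factorization of the zeta function; and temperedness is carried back to $G$ by Borel's equivalence of categories \cite{Bo} and Casselman's criterion. Evra, Feigon, Maurischat and Parzanchevski \cite[\S6]{EFMP} refine the theorem, again working from a list of the Iwahori-spherical representations. Kamber's treatment \cite{K1,K2} is the closest to ours, since it takes place on the tree. It goes through the modules of the Hecke algebra and the $L^p$ behavior of their coefficients, and it reaches weak containment by a version of the theorem of Cowling, Haagerup and Howe \cite{CHH}. First \cite{F} derives a criterion for general complexes from the spectral theory of $*$-algebras. To apply it here, one must still determine the relevant spectrum of the tree.

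Our proof omits all three stages, and it does not estimate the growth of spherical functions. The Ramanujan condition concerns a single operator $M$, which acts on the vectors fixed by the stabilizer $U_1$ of a vertex of larger valency. The implication (2)$\Rightarrow$(1) is the triangle inequality on the tree. For (1)$\Rightarrow$(2), we pick a vector satisfying linear relations that determine its matrix coefficient, and we solve the same relations in $L^2(G)$ by a geometric progression. The solution is approximate if the representation has $U_1$-fixed vectors, and exact if it has none. Apart from the transitivity of $G$ on paths in $\tilde X$, we quote only the usual description of weak containment and the discrete decomposition of $L^2$ of a compact quotient.

The devices themselves are classical. The radial recurrence comes from the theory of spherical functions on trees \cite{Ca,BK,CP}, and the spectrum of the biregular tree was found in \cite{GM}. Orienting a tree towards an end is a familiar way to bound its adjacency operator (\emph{cf.}\ \cite{K1}). Cutting off an eigenfunction is Weyl's method, of which \cite{LSV} uses a variant on buildings. The two square integrable coefficients in Lemma \ref{l:ds} are known from \cite{Bo}; see also \cite{P}. Our contribution is to combine these devices so that they give the whole theorem with no further theory.

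In \S2 we fix notation and define $M$. The three computations are in \S3. In \S4 we deduce Theorem \ref{t:main}, and then recover its Hecke algebra form and its arithmetic consequence.

\section{Preliminaries}

\subsection{}
Put $q_1=q^3$ and $q_2=q$. In a bigraph $X$ with valencies $q_1+1$ and $q_2+1$, a vertex has \emph{type} $i$ if its valency is $q_i+1$, and $V_i(X)$ is the set of such vertices. We write $A$ for the adjacency operator, counting edges with multiplicity. Suppose that $X$ is finite and connected, and let $n_i=|V_i(X)|$. The eigenvalues of $A$ are $\pm\lambda_1,\dots,\pm\lambda_{n_1}$ and $n_2-n_1$ further zeros, where
\[
(q_1+1)(q_2+1)=\lambda_1^2>\lambda_2^2\ge\dots\ge\lambda_{n_1}^2\ge0
\]
are the eigenvalues of $A^2$ on $\ell^2(V_1(X))$. The first of these belongs to the constant function. Set
\[
\Sigma=\{\mu\in\mathbb R:|\mu-q_1-q_2|\le2\sqrt{q_1q_2}\}
=\big[(\sqrt{q_1}-\sqrt{q_2})^2,(\sqrt{q_1}+\sqrt{q_2})^2\big].
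\]

\begin{definition}\label{d:ram}
$X$ is a \emph{Ramanujan bigraph} if $\lambda_2^2,\dots,\lambda_{n_1}^2\in\Sigma$.
\end{definition}

\subsection{}
The group $G$ is unimodular and $\sigma$-compact. We use two standard facts about its tree \cite[\S\S2--3]{T}.
\begin{enumerate}
\item[(T1)] $\tilde X$ is $(q_1+1,q_2+1)$-biregular, and $G$ acts on it with compact open stabilizers.
\item[(T2)] $G$ is transitive on the non-backtracking paths of any given length whose initial vertex has a given type.
\end{enumerate}
The second holds because each such path lies in an apartment, $G$ permutes the apartments transitively, and the stabilizer of an apartment induces the reflections in all its vertices.

Let $e_0$ be the edge fixed by $I$, let $o_i$ be its endpoint of type $i$, and let $U_i\supset I$ be the stabilizer of $o_i$. By (T2), $G/I$ is the set of edges and $G/U_1=V_1(\tilde X)$. We identify right invariant functions on $G$ with functions on these sets.

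For $n\ge1$ there are $c(q_1q_2)^n$ vertices at distance $2n$ from $o_1$, where $c=1+1/q_1$, and by (T2) they form one $U_1$-orbit. A $U_1$-invariant function $f$ on $V_1(\tilde X)$ is therefore \emph{radial}: it has a single value $f(n)$ at distance $2n$. Counting walks of length two gives
\begin{equation}\label{e:rad}
\begin{aligned}
A^2f(0)&=(q_1+1)f(0)+(q_1+1)q_2\,f(1),\\
A^2f(n)&=f(n-1)+(q_1+q_2)f(n)+q_1q_2\,f(n+1)\qquad(n\ge1).
\end{aligned}
\end{equation}

\subsection{}
All representations are unitary. We let $G$ act on $L^2(G)$ and $L^2(\Gamma\backslash G)$ by right translation. The map $g\mapsto g^{-1}$ identifies these with the left regular representations on $L^2(G)$ and $L^2(G/\Gamma)$. For a vector $v$ of a representation $H$, write
\[
\varphi_v(g)=\langle gv,v\rangle .
\]
Averaging over $U_i$ is the orthogonal projection $P_i$ of $H$ onto the space $H^{U_i}$ of fixed vectors.

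An irreducible $H$ is \emph{tempered} if it lies in the support of the direct integral decomposition of $L^2(G)$, that is, if it is weakly contained in $L^2(G)$. Spelled out \cite[F.1.1, F.1.3, F.1.4]{BHV}, this says that for one, equivalently every, unit vector $v\in H$, there are unit vectors $\xi_N\in L^2(G)$ with
\begin{equation}\label{e:temp}
\varphi_{\xi_N}\longrightarrow\varphi_v\quad\text{uniformly on compact sets.}
\end{equation}
We also recall that, $\Gamma\backslash G$ being compact, $L^2(\Gamma\backslash G)$ is an orthogonal direct sum of irreducible subrepresentations \cite[Theorem 9.2.2]{DE}.

\subsection{}
List the walks of length two from $o_1$, backtracking allowed, and choose $g_j\in G$ taking $o_1$ to the end of the $j$-th walk. In any representation $H$, define
\[
Mv=\sum_j g_jv\qquad(v\in H^{U_1}).
\]
The vector $g_jv$ depends only on $g_jo_1$, and $U_1$ permutes the walks, so $M$ maps $H^{U_1}$ to itself. For a function $f$ on $G/U_1$ we have $\sum_jf(gg_j)=A^2f(g)$. Hence, if $U_1$ is given volume one,
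\begin{equation}\label{e:MA}
M=A^2\quad\text{on}\quad L^2(G)^{U_1}=\ell^2(V_1(\tilde X))\quad\text{and}\quad L^2(\Gamma\backslash G)^{U_1}=\ell^2(V_1(X)).
\end{equation}
The same identity, applied to $f=\varphi_v$ with $v\in H^{U_1}$, gives
\begin{equation}\label{e:coef}
A^2\varphi_v(g)=\langle gMv,v\rangle .
\end{equation}

\section{Tempered representations of $SU(3)$}

Throughout this section $H$ is an irreducible representation of $G$.

\subsection{}
We first show that temperedness bounds $M$ on both sides.

\begin{lemma}\label{l:bound}
If $H$ is tempered, then $\langle Mv,v\rangle\in\Sigma$ for every unit vector $v\in H^{U_1}$.
\end{lemma}

\begin{proof}
Fix an end of $\tilde X$, and let $x^+$ be the neighbor of the vertex $x$ in the direction of that end. For a unit vector $f\in\ell^2(V_1(\tilde X))$ we have
\[
Af(y)=f(y^+)+\sum_{x:\,x^+=y}f(x)\qquad(y\in V_2(\tilde X)).
\]
As a function of $y$, the first term has norm exactly $\sqrt{q_1}$, since it repeats each value of $f$ exactly $q_1$ times. The second has norm at most $\sqrt{q_2}$ by Cauchy--Schwarz, since it sums $f$ over disjoint sets of size $q_2$. So $\|Af\|$ lies between $\sqrt{q_1}-\sqrt{q_2}$ and $\sqrt{q_1}+\sqrt{q_2}$, and $\langle Mf,f\rangle=\|Af\|^2\in\Sigma$ by \eqref{e:MA}.

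Now take $\xi_N$ as in \eqref{e:temp}. The mean of $\varphi_{\xi_N}$ over $U_1$ is $\|P_1\xi_N\|^2$, and it tends to $1$. Thus the unit vectors $f_N=P_1\xi_N/\|P_1\xi_N\|$ in $\ell^2(V_1(\tilde X))$, defined for large $N$, satisfy $\|f_N-\xi_N\|\to0$. Therefore
\[
\langle Mv,v\rangle=\sum_j\varphi_v(g_j)=\lim_N\sum_j\varphi_{f_N}(g_j)=\lim_N\,\langle Mf_N,f_N\rangle\in\Sigma.\qedhere
\]
\end{proof}

\subsection{}
For the converse we solve $M\xi=\mu\xi$ approximately in $L^2(G)$.

\begin{lemma}\label{l:sph}
If $M$ has an eigenvalue $\mu\in\Sigma$ on $H^{U_1}$, then $H$ is tempered.
\end{lemma}

\begin{proof}
Let $z$ be a root of $q_1q_2z^2+(q_1+q_2-\mu)z+1$. Since $\mu\in\Sigma$, the discriminant is at most $0$, so $|z|^2=1/(q_1q_2)$. For $N\ge1$ define a radial function by $f_N(n)=z^n$ for $n\le N$ and $f_N(n)=0$ for $n>N$. Then $\|f_N\|^2=1+cN$. By \eqref{e:rad}, $(A^2-\mu)f_N$ vanishes except at $n=0,N,N+1$, where its values are, respectively, a constant, $-q_1q_2z^{N+1}$ and $z^N$. Its norm is thus independent of $N$, and the unit vectors $\xi_N=f_N/\|f_N\|$ of $L^2(G)^{U_1}$ satisfy $\|M\xi_N-\mu\xi_N\|\to0$.

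Let $v\in H^{U_1}$ be a unit vector with $Mv=\mu v$. The function $\delta_N=\varphi_{\xi_N}-\varphi_v$ is radial, $\delta_N(0)=0$, and \eqref{e:coef} gives
\[
|(A^2-\mu)\delta_N(n)|\le\|M\xi_N-\mu\xi_N\|\longrightarrow0 .
\]
Solving \eqref{e:rad} for the value at $n+1$, we find by induction on $n$ that $\delta_N(n)\to0$ for every $n$. This is \eqref{e:temp}, because a compact set meets only finitely many cosets of $U_1$.
\end{proof}

\subsection{}
The representations that $M$ does not see are tempered automatically, because $q_1>q_2$.

\begin{lemma}\label{l:ds}
If $H^I\ne0$ and $H^{U_1}=0$, then $H$ is tempered.
\end{lemma}

\begin{proof}
Choose a unit vector $v\in H^I$, taking it in $H^{U_2}$ if that space is nonzero. Then, with $\epsilon=0$ or $\epsilon=1$,
\begin{equation}\label{e:rel}
P_1v=0,\qquad P_2v=\epsilon v.
\end{equation}
These relations alone determine $\varphi_v$. Indeed, $\varphi_v$ is a function on the edges, and its mean over the edges at $go_i$ is $\langle gP_iv,v\rangle$. So it sums to zero around each vertex of type $1$. Around each vertex of type $2$ it sums to zero if $\epsilon=0$, and is constant if $\epsilon=1$. Moreover, at a vertex of type $i$, the $q_i$ edges leading away from $e_0$ lie in one $I$-orbit by (T2), so $\varphi_v$ has the same value on all of them. Hence, as we move outwards from $\varphi_v(e_0)=1$, the value is multiplied by $-1/q_1$ at each vertex of type $1$, and by $-1/q_2$ or $1$, according to $\epsilon$, at each vertex of type $2$.

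Two steps outwards from any edge other than $e_0$ lead to $q_1q_2$ edges, and they multiply $|\varphi_v|^2$ by at most $q_1^{-2}$. As $q_2/q_1<1$, it follows that $\varphi_v\in L^2(G)$. The unit vector $\xi=\varphi_v/\|\varphi_v\|$ of $L^2(G)$ is $I$-fixed, and it also satisfies \eqref{e:rel}, since $(P_i\varphi_v)(g)=\langle gP_iv,v\rangle$. The first paragraph therefore applies to $\xi$ and gives $\varphi_\xi=\varphi_v$. So \eqref{e:temp} holds with $\xi_N=\xi$.
\end{proof}

\section{Quotients of the $SU(3)$-tree}

\subsection{}
We now apply the three lemmas to $L^2(\Gamma\backslash G)$.

\begin{proof}[Proof of Theorem \ref{t:main}]
The $G$-invariant vectors of $L^2(\Gamma\backslash G)$ are the constants. So its nontrivial irreducible subrepresentations are the irreducible subrepresentations of $L^2_0$, the orthogonal complement of the constants. By \eqref{e:MA}, $M$ is self-adjoint on the finite dimensional space $(L^2_0)^{U_1}$, with eigenvalues $\lambda_2^2,\dots,\lambda_{n_1}^2$.

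Assume (1), and let $H\subset L^2_0$ be irreducible with $H^I\ne0$. If $H^{U_1}=0$, then $H$ is tempered by Lemma \ref{l:ds}. Otherwise $M$ has an eigenvalue on $H^{U_1}$. This eigenvalue is some $\lambda_j^2\in\Sigma$, and $H$ is tempered by Lemma \ref{l:sph}.

Assume (2), and write $L^2_0$ as an orthogonal sum of irreducibles $H_k$. Then $(L^2_0)^{U_1}$ is the direct sum of the $M$-stable spaces $H_k^{U_1}$. If $H_k^{U_1}\ne0$, then $H_k^I\ne0$, so $H_k$ is tempered, and the eigenvalues of $M$ on $H_k^{U_1}$ lie in $\Sigma$ by Lemma \ref{l:bound}. This gives (1).
\end{proof}

The proof applies unchanged to any unimodular, $\sigma$-compact, locally compact group satisfying (T1) and (T2) with $q_1>q_2$.

\subsection{}
The theorem is restated in \cite[Theorem 4.2]{BC} for Hecke algebra modules, with Casselman's criterion taken as the definition of temperedness. Put $T_i=(q_i+1)P_i-1$ and $C=T_1T_2$, acting on $(L^2_0)^I$. The restatement says that $X$ is Ramanujan exactly when all eigenvalues of $C$ have modulus at most $\sqrt{q_1q_2}$. This is a fact of linear algebra, contained in \cite{H}. It was not used above, but we check it for completeness.

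On $(L^2_0)^{U_1}$ we have $T_1=q_1$ and $M=(T_1+1)(T_2+1)$. If $v\ne0$ lies in this space and $Mv=\mu v$, then, since $(T_2+1)(T_2-q_2)=0$,
\[
Cv=(\mu-q_1-1)v-T_2v,\qquad q_1q_2\,C^{-1}v=T_2v+(1-q_2)v.
\]
Adding, we see that $p(t)=t^2-(\mu-q_1-q_2)t+q_1q_2$ annihilates $C$ on the span of $v$ and $T_2v$, which is stable under $T_1$ and $T_2$. If $\mu\in\Sigma$, both roots of $p$ have modulus $\sqrt{q_1q_2}$. If $\mu\notin\Sigma$, one root has larger modulus. It is an eigenvalue of $C$ unless the span is a line, and in that case $Cv=-q_1v$ or $Cv=q_1q_2v$, so the bound fails as well. Finally, modulo the sum of all these spans we have $T_1=-1$, so the remaining eigenvalues of $C$ are $1$ or $-q_2$, and they satisfy the bound.

\subsection{}
The arithmetic application in \cite[\S4.3]{BC} combines Theorem \ref{t:main} with a deep automorphic result, which we quote and do not simplify. Let $\mathbb G$ be the special unitary group, over a number field, of a central simple algebra $D$ of degree three with an involution of the second kind. Suppose that $\mathbb G$ is compact at the infinite places and is isomorphic to $G$ at a finite place $\mathfrak p$. Let $\Gamma\subset G$ be a torsion free congruence $\mathfrak p$-arithmetic subgroup. The result is the following.
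\begin{enumerate}
\item[(R)] Every nontempered irreducible $H\subset L^2_0$ with $H^I\ne0$ has $H^{U_1}\ne0$ and $H^{U_2}=0$. If $D$ is a division algebra, there is no such $H$.
\end{enumerate}
It rests on Rogawski's classification \cite{R}, in particular Theorem 14.6.3 there, and on known cases of the Ramanujan conjecture; see \cite[\S1.3]{EFMP} for the attributions.

\begin{corollary}[\emph{cf.}\ {\cite[Theorem 1.2]{BC}}]
For such $\Gamma$, the graph $X$ is Ramanujan exactly when $\lambda_{n_1}\ne0$, that is, when it is weakly Ramanujan in the sense of \cite{BC}. If $D$ is a division algebra, then $X$ is Ramanujan.
\end{corollary}

\begin{proof}
If $X$ is Ramanujan, then $\lambda_{n_1}\ne0$ because $0\notin\Sigma$. If it is not, Theorem \ref{t:main} provides an $H$ as in (R), so $D$ is not a division algebra. A nonzero $f\in H^{U_1}$ is then a function on $V_1(X)$ with $Af=(q_2+1)P_2f=0$, and hence $\lambda_{n_1}=0$.
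\end{proof}

\end{document}
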